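\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\push}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\newcommand{\lr}[1]{\langle#1\rangle}
\numberwithin{equation}{section}
\title[The Paris--Szepietowski presentation]{A short proof of the Paris--Szepietowski presentation for the mapping class group of a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Paris and Szepietowski described the mapping class group of a nonorientable surface with at most one boundary component as an explicit quotient of the free product of an orientable mapping class group and a braid group. We give a short proof of their theorem, based on a bipartite graph of one-sided curves and arcs with orientable complement.
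\end{abstract}
\maketitle

\section{Introduction}
For a compact surface $F$ with a finite set $\cP$ of interior marked points, the \emph{mapping class group} $\M(F,\cP)$ consists of the isotopy classes of homeomorphisms that preserve $\cP$, fix $\partial F$ pointwise, and preserve the orientation if $F$ is orientable. The subgroup fixing every marked point is $\PM(F,\cP)$, and an empty $\cP$ is omitted. We write $S_{g,n}$ and $N_{g,n}$ for the orientable and nonorientable surfaces of genus $g$ with $n$ boundary components, and $\cP_g$ for a set of $g$ points.

In the orientable case, explicit finite presentations go back to Wajnryb \cite{Waj}, who built on work of Hatcher and Thurston \cite{HT}. Further ones were given by Matsumoto \cite{Mat}, Gervais \cite{Ger}, and Labru\`ere and Paris \cite{LP}. In the nonorientable case, Szepietowski \cite{Sz1,Sz2} turned the action on the complex of curves into an algorithm and carried it out in low genus. Paris and Szepietowski \cite{PS} then obtained presentations of $\M(N_{g,n})$ for all $n\in\{0,1\}$ and $g+n>3$. The presentations of Stukow \cite{St3}, Omori \cite{Om}, and Kobayashi and Omori \cite{KO} rest on this theorem, and we know of no second proof of it. The proof in \cite{PS} treats closed and bordered surfaces in a joint induction, starting from earlier presentations for $N_{3,1}$ and $N_{4,0}$. It computes presentations of three vertex stabilisers, uses the Reidemeister--Schreier method twice, and examines seven types of edges and ten types of triangles.

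Here we prove the two main theorems of \cite{PS} by an induction on bordered surfaces alone, starting from the one-holed Klein bottle. We use a graph $\Gamma$ with two kinds of vertices: one-sided curves, and arcs with orientable complement. The stabiliser of such an arc is the orientable factor of the free product, so only the stabiliser of a curve has to be studied. The presented group defines a covering of $\Gamma$, which we show to be trivial. The main observation is that any three disjoint one-sided loops are each crossed exactly once by a single arc with orientable complement (Lemma \ref{cone}). Triangles therefore need no computation. The closed case follows from the Birman exact sequence.

Several ingredients are borrowed. Describing the stabiliser of a crosscap by the Birman sequence is an idea of \cite[Section 6]{PS}, and crosscap pushing comes from \cite{Sz3}. The complex of one-sided loops is due to Wahl \cite{Wa1}, and its simple connectivity is proved by Hatcher's surgery \cite{Hat}. The covering argument is a variant of the method of Brown \cite{Br}, and the test on generators in Lemma \ref{high} is in the manner of Putman \cite{Put}. No result of \cite{PS} is assumed. As in \cite{PS}, the theorems are stated in terms of the orientable mapping class group. Any finite presentation of that group, for instance from \cite{Mat,Ger,LP}, turns them into finite presentations. Our proof does not depend on this choice, and we do not rederive the particular one made in the appendix of \cite{PS}.

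The main results are Theorems \ref{mainA} and \ref{mainB} in Section \ref{sec_pres}. Section \ref{sec_cx} introduces the complexes and Section \ref{sec_stab} constructs the covering. Edges and triangles are treated in Sections \ref{sec_edges} and \ref{sec_tri}, which complete the proof of Theorem \ref{mainA}. Theorem \ref{mainB} is deduced in Section \ref{sec_closed}.

\section{Preliminaries}
\subsection{Notation}
Let $N=N_{g,1}$ be the unit disc with $g$ points of the real diameter blown up into crosscaps, numbered from left to right. Let $\mu_i$ be the core of the $i$th crosscap, and let $c_0$ be the arc from $-1$ to $1$ that follows the diameter through all the crosscaps. The curve $\gamma_{i,j}$ follows the diameter through crosscaps $i,\dots,j$ and returns in the lower half-disc. Put $\alpha_i=\gamma_{i,i+1}$ and $\beta=\gamma_{1,4}$.

Take the lowest point $*$ of the disc as base point. Let $x_i$ be the loop that goes straight to $\mu_i$, once round it clockwise, and straight back. Then $\pi_1(N,*)$ is free on $x_1,\dots,x_g$, the boundary is $x_1^2\cdots x_g^2$, and $\gamma_{i,j}$ is freely homotopic to $x_i\cdots x_j$. By the Dehn--Nielsen--Baer theorem \cite{Ep}, \cite[Chapter 5]{ZVC}, $\M(N)$ is the group of automorphisms of $\pi_1(N,*)$ that fix the boundary word. We compose maps from right to left.

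For $j-i$ odd and $d=x_i\cdots x_j$, we direct the Dehn twist about $\gamma_{i,j}$ so that it acts by
\begin{equation}\label{twist}
x_i\mapsto x_id^{-1},\qquad x_kx_{k+1}\mapsto d\,x_kx_{k+1}d^{-1}\ \ (i\le k<j),\qquad x_j\mapsto dx_j
\end{equation}
and fixes the other generators. All these twists have the same handedness on the orientable surface $N\setminus c_0$. The twists about $\alpha_i$ and $\beta$ are denoted by $a_i$ and $b$. The \emph{crosscap transposition} $u_i$ is the blown-up half twist
\begin{equation}\label{transp}
x_i\mapsto x_i^2x_{i+1}x_i^{-2},\qquad x_{i+1}\mapsto x_i .
\end{equation}
These formulas show that elements involving disjoint sets of crosscaps commute, and that
\begin{equation}\label{basic}
u_ia_iu_i^{-1}=a_i^{-1},\qquad (u_iu_{i+1})a_i(u_iu_{i+1})^{-1}=a_{i+1}=(u_{i+1}u_i)^{-1}a_i(u_{i+1}u_i).
\end{equation}

\subsection{Blowing down and pushing crosscaps}\label{blow}
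Collapsing disjoint one-sided curves of $N$ to marked points gives a marked surface $(S,\cP)$, the \emph{blowdown}. Blowing up identifies $\M(S,\cP)$ with the stabiliser in $\M(N)$ of this set of curves. Indeed, the homomorphism is onto by isotopy extension, and it is injective because $\pi_1(S\setminus\cP)$ embeds in $\pi_1(N)$. Curves and arcs that meet a collapsed curve once correspond to curves and arcs through the marked point. If two of them touch there without crossing, their lifts to $N$ cross once near the crosscap.

If $S$ has nonempty boundary or negative Euler characteristic, and $q\notin\cP$, we have the Birman exact sequence \cite{Bi1}
\[1\to\pi_1(S\setminus\cP,q)\to\PM(S,\cP\cup\{q\})\to\PM(S,\cP)\to1.\]
Let $\push(\gamma)$ denote the result of pushing $q$ along $\gamma$. Then $\push(\gamma\gamma')=\push(\gamma')\push(\gamma)$ and $h\push(\gamma)h^{-1}=\push(h\gamma)$.

\begin{lemma}\label{gen}
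Let $S$ have nonempty boundary. Suppose that $E\le\M(S,\{p,q\})$ maps onto $\M(S)$, contains all pushes of one marked point, and contains an element exchanging $p$ and $q$. Then $E=\M(S,\{p,q\})$.
\end{lemma}
\begin{proof}
By conjugation, $E$ contains all pushes of both points. By the Birman sequence, applied twice, these generate the kernel of $\PM(S,\{p,q\})\to\M(S)$.
\end{proof}

Regard crosscap $k+1$ as a marked point of $N_{k,1}$ near the base point. The crosscap slide $y_k=a_ku_k$ is then $\push(x_k)$. Since $u_j(x_{j+1})=x_j$, descending induction on $j$ and \eqref{basic} give $\push(x_j)=(u_{j+1}\cdots u_k)^{-1}y_j(u_{j+1}\cdots u_k)$. Multiplying these, we get
\begin{equation}\label{push}
\push(x_j\cdots x_k)=a_k\cdots a_j\,u_j\cdots u_k .
\end{equation}

\subsection{Homology}\label{hom}
Homology has coefficients in $\Z_2$. The intersection form on $H_1(N)$ is nondegenerate. A curve $\gamma$ is one-sided if and only if $\gamma\cdot\gamma=\gamma\cdot\omega=1$, where $\omega=x_1+\dots+x_g$. For a graph $R\subset N$, the images of $H_1(R)$ and $H_1(N\setminus R)$ are orthogonal complements. Thus $N\setminus R$ is orientable if and only if $\omega$ lies in the image of $H_1(R)$. We call a one-sided curve or loop \emph{characteristic} if its class is $\omega$, and \emph{regular} otherwise. A one-sided curve that misses another one-sided curve is regular.

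\section{Presentations}\label{sec_pres}
\subsection{The two factors}
Cutting $N$ along $c_0$ gives a surface $\Sigma_g$ made of two half-discs joined by $g$ half-twisted bands. Up to isotopy it is a regular neighbourhood of $\alpha_1\cup\dots\cup\alpha_{g-1}$. It is homeomorphic to $S_{\rho,r}$, where $g=2\rho+r$ and $r\in\{1,2\}$. The group $\M(\Sigma_g)=\M(S_{\rho,r})$ is generated by $a_1,\dots,a_{g-1}$ and, if $g\ge4$, by $b$ \cite[Section 4.4]{FM}. In this group the $a_i$ satisfy the braid relations, and $b$ commutes with $a_i$ for $i\ne4$.

The group $\M(S_{0,1},\cP_g)$ is the braid group with standard generators $u_1,\dots,u_{g-1}$. By \cite[Theorem 4.5]{Bi2}, $\M(S_{0,0},\cP_g)$ is its quotient by $(u_1\cdots u_{g-1})^g$ and $u_{g-1}\cdots u_1u_1\cdots u_{g-1}$. The second element equals $(u_1\cdots u_{g-1})^g(u_1\cdots u_{g-2})^{1-g}$, so we may use instead the relations
\begin{equation}\label{sphere}
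(u_1\cdots u_{g-1})^g=1,\qquad (u_1\cdots u_{g-2})^{g-1}=1 .
\end{equation}

\subsection{Main theorems}
The following are Theorems 3.5 and 3.6 of \cite{PS}, with the same labels for the relations. The second is stated there for $g\ge4$.

\begin{theorem}\label{mainA}
For $g=2\rho+r\ge3$, the group $\M(N_{g,1})$ is the quotient of $\M(S_{\rho,r})\ast\M(S_{0,1},\cP_g)$ by the relations
\begin{itemize}
\item[(C1)] $a_1u_i=u_ia_1$ \quad $(3\le i\le g-1)$,
\item[(C2)] $a_iu_{i+1}u_i=u_{i+1}u_ia_{i+1}$ \quad $(1\le i\le g-2)$,
\item[(C3)] $a_{i+1}u_iu_{i+1}=u_iu_{i+1}a_i$ \quad $(1\le i\le g-2)$,
\item[(C4)] $a_1u_1a_1=u_1$,
\item[(C5)] $u_2a_1a_2u_1=a_1a_2$,
\item[(C6)] $(u_3b)^2=(a_1a_2a_3)^2(u_1u_2u_3)^2$ \quad $(g\ge4)$,
\item[(C7)] $u_5b=bu_5$ \quad $(g\ge6)$,
\item[(C8)] $a_4u_4(a_4a_3a_2a_1u_1u_2u_3u_4)b=ba_4u_4$ \quad $(g\ge5)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{mainB}
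For $g=2\rho+r\ge3$, the group $\M(N_{g,0})$ is the quotient of $\M(S_{\rho,r})\ast\M(S_{0,0},\cP_g)$ by \textup{(C1)--(C8)} and
\begin{itemize}
\item[(D)] $a_1(a_2\cdots a_{g-1}u_{g-1}\cdots u_2)a_1=a_2\cdots a_{g-1}u_{g-1}\cdots u_2$.
\end{itemize}
\end{theorem}

Let $\G_g$ be the quotient in Theorem \ref{mainA}, and put $\G_2=\lr{a_1,u_1\mid \textup{(C4)}}$.

\begin{prop}
The natural maps on the two factors induce a homomorphism $\varphi_g\colon\G_g\to\M(N_{g,1})$.
\end{prop}
\begin{proof}
Relations (C1) and (C7) hold because the supports are disjoint, and (C2)--(C4) are contained in \eqref{basic}. By \eqref{twist} and \eqref{push},
\begin{align*}
a_1y_2a_1^{-1}&=\push(x_1x_2\cdot x_2)=y_2\,a_2a_1u_1u_2,\\
by_4b^{-1}&=\push(x_1x_2x_3x_4\cdot x_4)=y_4\,a_4a_3a_2a_1u_1u_2u_3u_4 .
\end{align*}
The second line is (C8). By \eqref{basic}, the first reads $a_1a_2u_2=u_2a_1a_2u_1u_2$, which is (C5).

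For (C6) put $t=x_1x_2$ and $e=tx_3^2x_4x_3^{-1}$. Then $u_3b$ sends
\[x_1\mapsto x_1e^{-1},\quad t\mapsto ete^{-1},\quad x_3\mapsto e(x_3t)^{-1}e^{-1},\quad x_4\mapsto ex_3 .\]
The element $(u_1u_2u_3)^2$ sends $x_1,x_2,x_3,x_4$ to the conjugates of $x_3,x_4,x_1,x_2$ by $x_1^2x_2^2$. The element $(a_1a_2a_3)^2$ sends
\[x_1\mapsto tx_3t^{-1},\quad x_2\mapsto tx_4t^{-1},\quad x_3x_4\mapsto t,\quad x_1^2x_2^2x_3\mapsto x_1t^{-2}.\]
So, with $k=tx_3^2x_4^2$, both sides of (C6) send $x_1$ to $x_1t^{-1}k^{-1}$ and conjugate $t,x_3,x_4$ by $k$.
\end{proof}

\subsection{Consequences of the relations}
Put $y_i=a_iu_i$ and $z_i=a_{i+1}a_iu_iu_{i+1}$ in $\G_g$. The first four identities below also appear in \cite{PS}.
\begin{lemma}\label{conseq}
In $\G_g$ we have
\begin{itemize}
\item[(C1a)] $a_iu_j=u_ja_i$ for $|i-j|>1$,
\item[(C4a)] $a_iu_ia_i=u_i$, and hence $y_i^2=u_i^2$,
\item[(C5a)] $u_{i+1}a_ia_{i+1}u_i=a_ia_{i+1}$,
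\item[(C7a)] $u_ib=bu_i$ for $i\ge5$,
\item[(E1)] $u_iy_{i+1}u_i^{-1}=u_{i+1}^{-1}y_iu_{i+1}=y_{i+1}^{-1}z_i$,
\item[(E2)] $a_iy_{i+1}a_i^{-1}=y_{i+1}z_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Conjugation by $(u_{i-1}u_i)\cdots(u_1u_2)$ takes $a_1$ to $a_i$ by (C3), and every $u_j$ with $|i-j|>1$ is the image of some $u_k$ with $k\ge3$. So (C1) gives (C1a). Now conjugation by $u_1\cdots u_{g-1}$ takes $a_i,u_i$ to $a_{i+1},u_{i+1}$, which gives (C4a) and (C5a). By (C5a), $u_{i+1}$ lies in $\lr{a_i,a_{i+1},u_i}$, so (C7a) follows by induction. Identity (E1) follows from (C2) and the braid relation. Finally, by (C4a), (C3) and (C5a),
\[y_{i+1}z_ia_i=u_{i+1}a_ia_{i+1}u_iu_{i+1}=a_iy_{i+1}.\qedhere\]
\end{proof}

\section{Complexes of curves and arcs}\label{sec_cx}
From now on $g\ge3$, $N=N_{g,1}$ and $\M=\M(N)$.

\subsection{The graph $\Gamma$}
Consider a surface with one boundary circle, on which the points $\pm1$ are marked. An \emph{axis} is an embedded arc from $-1$ to $1$ such that a closed curve crosses it an odd number of times exactly when the curve is one-sided. Thus $c_0$ is an axis of $N$, and the axes of an orientable surface are the separating arcs from $-1$ to $1$.

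On a nonorientable surface, the mapping class group is transitive on axes. Indeed, the cut surface is connected and orientable, and its orientation reverses across the axis. It has one or two boundary circles, according to the parity of the Euler characteristic. This number determines how the two copies of the axis and the two halves of the old boundary fit together, so the classification of surfaces applies.

The vertices of $\Gamma$ are the isotopy classes of regular one-sided curves and of axes of $N$. A curve is joined to an axis if they have representatives meeting exactly once. Let $P$ and $H$ be the stabilisers of $\mu_g$ and $c_0$ in $\M$.

\begin{lemma}\label{trans}
The group $\M$ is transitive on the edges of $\Gamma$. Moreover $H=\M(\Sigma_g)$, $P\cap H=\M(\Sigma_{g-1})$, and $P=\Pi\rtimes\M(N_{g-1,1})$, where $\Pi\cong\pi_1(N_{g-1,1})$ is the group of pushes of the last crosscap.
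\end{lemma}
\begin{proof}
By the classification of surfaces, $\M$ is transitive on regular curves. Blowing down $\mu_g$ to a point $q$ gives $P=\M(N_{g-1,1},q)$, whose Birman sequence is split by the inclusion $N_{g-1,1}\subset N$. The neighbours of $\mu_g$ become the axes of $N_{g-1,1}$ through $q$. Since $q$ can be slid along an axis, $P$ is transitive on them.

The stabiliser of an arc is the mapping class group of the cut surface, so $H=\M(\Sigma_g)$. Since $c_0$ and $\mu_g$ are in minimal position, a class that fixes both has a representative fixing both (compare \cite[Lemma 2.9]{FM}). Cutting along both gives $\Sigma_{g-1}$.
\end{proof}

A \emph{rose} is an embedded wedge of one or more circles, called its \emph{petals}.

\begin{lemma}\label{cone}
Let $R$ be a nonempty disjoint union of roses in the interior of $N$, all of whose petals are one-sided. Then some axis crosses every petal exactly once.
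\end{lemma}
\begin{proof}
Over $R\cup\partial N$, the line bundle $\Lambda^2TN$ has a section whose zeros are simple and consist of one point on each petal and the points $\pm1$. Extend it to a section over $N$ transverse to zero. The zero set is a $1$-manifold $c$, made of an arc from $-1$ to $1$ and some circles. It crosses each petal once, and it crosses a closed curve an odd number of times exactly when the curve is one-sided.

Among all $1$-manifolds with these properties, choose $c$ with the fewest components. If a region of $N\setminus R$ met two components, some path in that region would join two different components without meeting $c$ elsewhere. A band sum along this path would lower the number of components. So each region meets at most one component. The regions on the two sides of a petal both meet the component that crosses this petal. As $N$ is connected, all regions meet the same component, and $c$ is an axis.
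\end{proof}

\subsection{The complex of one-sided loops}
Let $F$ be a compact connected nonorientable surface with a base point on its boundary. The vertices of the simplicial complex $X(F)$ are the isotopy classes of unoriented one-sided simple loops at the base point. A set of vertices spans a simplex if the loops can be made disjoint away from the base point. The next lemma is a special case of a result of Wahl \cite[Section 2]{Wa1}, and we recall the argument.

\begin{lemma}\label{Xsc}
The complex $X(F)$ is connected and simply connected.
\end{lemma}
\begin{proof}
Fix a vertex $a$ and orient it. Put the vertices of a closed edge path in minimal position with each other and with $a$. If some of them cross $a$, let $x$ be the first one met along $a$. Surgery of $x$ along the initial segment of $a$ gives two loops with product $x$. Exactly one of them, $x'$, is one-sided. It crosses $a$ less often than $x$ does, and it is disjoint from $x$ and from the neighbours of $x$ on the path. So replacing $x$ by $x'$ is a homotopy. After finitely many steps the path lies in the star of $a$. The same process joins any vertex to $a$.
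\end{proof}

Put $X=X(N)$, with base point $*$. We use the following theorem of Harer \cite[Theorem 1.4]{Har}; see also \cite[Theorem 4.8]{Wa2}. Let $W$ be a connected orientable surface of positive genus, and let $\Delta_0,\Delta_1\subset\partial W$ be disjoint nonempty finite sets. Then the complex of nonseparating systems of arcs from $\Delta_0$ to $\Delta_1$ is nonempty and connected.

\begin{lemma}\label{link}
Let $\sigma$ be a simplex of $X$ whose vertices are all characteristic. Then the regular vertices of its link span a nonempty connected subcomplex $L(\sigma)$.
\end{lemma}
\begin{proof}
Cut $N$ along $\sigma$. The pieces are orientable, and their homology spans $\omega^\perp$. Since $(x_1+x_2)\cdot(x_2+x_3)=1$, some piece $W$ has positive genus.

Orient the pieces, and give each copy of $*$ a sign by comparing with a fixed orientation near $*$. Both signs occur in every piece, because the loops of $\sigma$ are one-sided. A vertex of the link is an arc in one piece joining copies of $*$ of opposite signs. It is characteristic if and only if it is orthogonal to $\omega^\perp$, that is, if and only if it separates its piece. By Harer's theorem, the vertices of $L(\sigma)$ lying in $W$ span a nonempty connected subcomplex. Every other vertex of $L(\sigma)$ is adjacent to all of them.
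\end{proof}

To each vertex $x$ of $X$ we assign a vertex $\bar x$ of $\Gamma$. If $x$ is regular, $\bar x$ is its free isotopy class. If $x$ is characteristic, $\bar x$ is the axis obtained by sliding the two ends of $x$ along $\partial N$ to $-1$ and $1$. This assignment is $\M$-equivariant and has the following properties.
\begin{itemize}
\item[(X1)] If $\sigma$ is a simplex of regular vertices, the curves $\bar x$ with $x\in\sigma$ meet pairwise at most once. They have a common neighbour in $\Gamma$, by Lemma \ref{cone} applied to $\sigma$ pushed off the boundary.
\item[(X2)] If $x$ is characteristic and $y$ is a regular neighbour of $x$, then $\bar x$ and $\bar y$ are adjacent in $\Gamma$. Indeed, $\bar x$ crosses only the two ends of $y$, each at most once, and the number of crossings is odd.
\end{itemize}

\begin{cor}\label{conn}
The graph $\Gamma$ is connected.
\end{cor}
\begin{proof}
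If $x,y$ are adjacent in $X$, then $\bar x,\bar y$ are joined by a path in $\Gamma$, by (X1), (X2) and Lemma \ref{link}. The complex $X$ is connected, every regular curve is some $\bar x$, and every axis is adjacent to a regular curve.
\end{proof}

\section{The stabiliser of $\mu_g$}\label{sec_stab}
The group $\M(N_{2,1})$ is the semidirect product $\lr{a_1}\rtimes\lr{y_1}$ of two infinite cyclic groups, where $y_1$ inverts $a_1$ \cite[Theorem A.7]{St1}. So $\varphi_2$ is an isomorphism. In Sections \ref{sec_stab}--\ref{sec_tri} we assume that $\varphi_{g-1}$ is an isomorphism, and prove that $\varphi=\varphi_g$ is one. We write $\G=\G_g$.

Let $\wt H$ and $\G'$ be the images in $\G$ of $\M(\Sigma_g)$ and $\G_{g-1}$. Then $\varphi$ maps them isomorphically onto $H$ and $\M(N_{g-1,1})$. For $1\le j\le g$ put
\[A_j=a_{g-1}\cdots a_j,\qquad U_j=u_j\cdots u_{g-1},\qquad s_j=A_jU_j,\]
so that $s_g=1$. Let $L=\lr{s_1,\dots,s_{g-1}}$. By \eqref{push}, $\varphi(s_j)=\push(x_j\cdots x_{g-1})$. These elements form a free basis of $\Pi$, so $\varphi$ maps $L$ isomorphically onto $\Pi$.

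\begin{prop}\label{stab}
The group $\G'$ normalises $L$. Hence $\wt P=L\G'$ is a subgroup of $\G$, and $\varphi$ maps it isomorphically onto $P$.
\end{prop}
\begin{proof}
By (C5a), $\G'$ is generated by $a_1,\dots,a_{g-2}$, $u_1$ and, if $g\ge5$, by $b$. It suffices to show that each of these conjugates $L$ into $L$. Equality then follows, because $\varphi|_L$ is injective and $\Pi$ is normal in $P$.

\emph{The generators $a_i$.} If $j\ge i+2$, then $a_i$ commutes with $s_j$ by (C1a). If $j\le i$, it commutes with $s_j$ because $U_ja_i=a_{i+1}U_j$ and $A_ja_{i+1}=a_iA_j$. By (E2),
\begin{equation}\label{as}
a_is_{i+1}a_i^{-1}=A_{i+2}\,y_{i+1}z_i\,U_{i+2}=s_{i+1}s_{i+2}^{-1}s_i .
\end{equation}

\emph{The generator $u_1$.} It commutes with $A_3$ and with $s_j$ for $j\ge3$. The group $L$ is generated by these $s_j$ and by $A_3\lr{y_2,z_1}A_3^{-1}$. By (E1), $\lr{y_2,z_1}=\lr{y_2,y'}$ with $y'=u_1y_2u_1^{-1}$. So we only need $u_1^2y_2u_1^{-2}\in\lr{y_2,y'}$. The central braid
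\[(u_1u_2)^3=u_2^2(u_1u_2)(u_2u_1)=u_1^2d,\qquad d=u_2u_1^2u_2,\]
commutes with $a_2$ by (C2), (C3) and (C4a), and hence with $y_2$. Thus $u_1^2y_2u_1^{-2}=d^{-1}y_2d$. By (C4a) and (E1), $d=u_2^2(u_2^{-1}u_1^2u_2)=y_2^2y'^2$, which lies in $\lr{y_2,y'}$.

\emph{The generator $b$.} The subgroup $L\cap b^{-1}Lb$ contains $s_j$ for $j\ge5$, by (C7a). It contains $s_4$, since (C8) gives $bs_4b^{-1}=s_4s_5^{-1}s_1$. It is normalised by $a_1,a_2,a_3$, which commute with $b$. So by \eqref{as} it contains $s_3$, $s_2$ and $s_1$.
\end{proof}

Let $\wt\Gamma$ be the graph with vertex set $\G/\wt P\sqcup\G/\wt H$ and edge set $\G/(\wt P\cap\wt H)$. Both $\wt P$ and $\wt H$ contain the image of $\M(\Sigma_{g-1})$, so $\varphi$ maps $\wt P\cap\wt H$ isomorphically onto $P\cap H$. By Lemma \ref{trans}, the map
\[\wt\Gamma\to\Gamma,\qquad f\wt P\mapsto\varphi(f)\mu_g,\qquad f\wt H\mapsto\varphi(f)c_0,\]
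is bijective on the edges at each vertex. It is therefore a $\G$-equivariant covering. By Corollary \ref{conn} it is onto, so $\M=\varphi(\G)P=\varphi(\G)$. Thus $\varphi$ is surjective, and $K=\ker\varphi$ acts transitively on the fibre $F(v)$ over each vertex $v$.

Write $\wt c_0$ for the vertex $\wt H$. For a neighbour $\lambda$ of $c_0$, let $\wt\lambda$ be its lift adjacent to $\wt c_0$. In particular $\wt\mu_g=\wt P$, and $h\wt\lambda=\wt{h\lambda}$ for $h\in\wt H$.

\begin{lemma}\label{perm}
The element $u_i$ exchanges $\wt\mu_i$ and $\wt\mu_{i+1}$ and fixes the other $\wt\mu_j$. The element $a_i$ takes $\wt\mu_i$ to $\wt\mu_{i+1}$ and fixes $\wt\mu_j$ for $j\ne i,i+1$.
\end{lemma}
\begin{proof}
The second statement follows from \eqref{twist}, since $a_i\in\wt H$. As $s_j\in\wt P$, it gives $\wt\mu_j=A_j^{-1}\wt P=U_j\wt P$. The braids fixing the last point are generated by $u_1,\dots,u_{g-2}$ and $u_{g-1}^2=s_{g-1}^2$, so they lie in $\wt P$. The $U_j$ are coset representatives for this subgroup of the braid group, and the first statement follows.
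\end{proof}

\section{Edges}\label{sec_edges}
Let $\mu,\nu$ be regular curves with a common neighbour $c$ in $\Gamma$. Lifting the path $\mu,c,\nu$ gives a $K$-equivariant bijection $\tau^c_{\mu\nu}\colon F(\mu)\to F(\nu)$. We call the pair $(\mu,\nu)$ \emph{coherent} if this bijection does not depend on $c$, and we then write $\tau_{\mu\nu}$. This section proves the following.

\begin{prop}\label{coh}
Any two regular curves that meet at most once form a coherent pair.
\end{prop}

Such curves have a common neighbour by Lemma \ref{cone}. We make two remarks. First, since $\varphi$ is onto, an equality $\tau^c_{\mu\nu}=\tau^{c'}_{\mu\nu}$ is preserved when an element of $\M$ is applied to all four vertices.

Second, suppose that $\mu,\nu$ are adjacent to $c_0$, and let $E\le\G$ be the stabiliser of the set $\{\wt\mu,\wt\nu\}$. If a lift of $c$ is adjacent to both $\wt\mu$ and $\wt\nu$, then $\tau^c_{\mu\nu}=\tau^{c_0}_{\mu\nu}$, because $K$ is transitive on fibres. So the pair is coherent as soon as every $\varphi(E)$-orbit of common neighbours contains such a $c$.

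For disjoint $\mu,\nu$, let $S$ be the blowdown, in which $\mu$ and $\nu$ become points $p$ and $q$. The common neighbours of $\mu,\nu$ are the axes of $S$ through $p$ and $q$. There is one $\M$-orbit of pairs with $S$ nonorientable. If $g$ is even, there is one more orbit, with $S$ orientable of genus $(g-2)/2$.

\subsection{Disjoint curves}
\begin{lemma}\label{std}
If $S$ is nonorientable, then $(\mu,\nu)$ is coherent.
\end{lemma}
\begin{proof}
We may take $(\mu,\nu)=(\mu_{g-1},\mu_g)$. By Lemma \ref{perm}, $E$ contains $u_{g-1}$, $y_{g-2}$ and the image of $\G_{g-2}$ (trivial if $g=3$). The last of these maps onto $\M(S)$. The conjugates of $y_{g-2}$ by $\lr{u_1,\dots,u_{g-3}}$, together with $u_{g-1}^2$, generate the pushes of $p$. So $\varphi(E)=\M(S,\{p,q\})$ by Lemma \ref{gen}. This group is transitive on the axes through $p$ and $q$.
\end{proof}

\begin{lemma}\label{high}
If $S$ is orientable and $g\ge6$, then $(\mu,\nu)$ is coherent.
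\end{lemma}
\begin{proof}
Here $S$ has genus at least $2$. Call a \emph{bridge} a pair $(\kappa,\lambda)$ of disjoint simple closed curves in $S$, with $p\in\kappa$, $q\in\lambda$ and $S\setminus(\kappa\cup\lambda)$ connected. The group $Q=\PM(S,\{p,q\})$ is transitive on bridges.

In $N$ the curves of a bridge are one-sided. Each of the pairs $(\mu,\lambda)$, $(\lambda,\kappa)$, $(\kappa,\nu)$ is disjoint. None has sum $\omega=\mu+\nu$, because $\kappa$ and $\lambda$ are independent in $H_1(S)$. So these three pairs are coherent by Lemma \ref{std}. If a common neighbour $c$ of $\mu,\nu$ is also adjacent to $\kappa$ and $\lambda$, then
\begin{equation}\label{bridge}
\tau^c_{\mu\nu}=\tau_{\kappa\nu}\tau_{\lambda\kappa}\tau_{\mu\lambda},
\end{equation}
and the right side does not involve $c$.

Every common neighbour $c$ is adjacent to some bridge. Indeed, $c$ separates $S$ into two pieces, whose genera add up to at least $2$. Choose two disjoint curves in $S\setminus c$ whose union does not separate $S$, and drag them along disjoint paths until they touch $c$ at $p$ and $q$.

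Fix an axis $c_1$ through $p,q$ that cuts off a disc from $S$, and let $S'$ be the other piece. Let $Q_1$ be the subgroup of those $f\in Q$ with $\tau^{fc_1}_{\mu\nu}=\tau^{c_1}_{\mu\nu}$. Every common neighbour shares a bridge with some $fc_1$, where $f\in Q$. By \eqref{bridge}, it is therefore enough to prove $Q_1=Q$.

The group $Q_1$ contains $\M(S')$, which fixes $c_1$ and maps onto $\M(S)$. A nonseparating simple loop in $S'$ based at $p$ or $q$ is part of a bridge in $S'$. This bridge is adjacent to $c_1$ and is preserved by the push along the loop, so the push lies in $Q_1$. Hence $Q_1$ contains the pushes of $p$ and of $q$ along all loops in $S'$. Pushing $p$ along a loop that crosses a loop at $q$ once inserts into the latter a single turn around $p$. So, by conjugation, $Q_1$ contains all pushes of $q$ in $S\setminus\{p\}$. The Birman sequence, applied twice, gives $Q_1=Q$.
\end{proof}

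The remaining case of disjoint curves is where (C6) is used.

\begin{lemma}\label{four}
If $S$ is orientable and $g=4$, then $(\mu,\nu)$ is coherent.
\end{lemma}
\begin{proof}
We may take $\mu=\gamma_{1,3}$ and $\nu=\mu_4$. By \eqref{twist}, $\mu=b^{-1}\nu$, so $\wt\mu=b^{-1}\wt\nu$. Put $A=a_1a_2a_3$ and $U=u_1u_2u_3$. By Lemma \ref{perm}, $A\wt\mu_i=\wt\mu_{i+1}$ for $i\le3$, and $U$ permutes the $\wt\mu_i$ cyclically.

\emph{Step 1: $\varphi(E)=\M(S,\{p,q\})$.} The elements $a_1,a_2$ commute with $b$ and fix $\wt\nu$, so they lie in $E$. Their images generate the mapping class group of the one-holed torus $S$.

The element $\theta=s_3b=a_3u_3b$ takes $\wt\mu$ to $\wt\nu$. By (C4a) and (C6), $\theta^2=(u_3b)^2=A^2U^2$, and this fixes $\wt\nu=\wt\mu_4$. So $\theta$ exchanges $\wt\mu$ and $\wt\nu$. By \eqref{as}, $E$ also contains
\[a_2\theta a_2^{-1}=s_3s_2b\qquad\text{and}\qquad a_1a_2\theta a_2^{-1}a_1^{-1}=s_3s_2s_3^{-1}s_1b .\]
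It therefore contains $s_3s_2s_3^{-1}$, $s_1b$ and $s_1s_3^{-1}$. Put
\[m=x_1x_2x_3,\qquad e=x_3^{-1}x_1x_2x_3,\qquad f=x_3^{-1}x_2x_3^2 .\]
In $\M$ we have $s_1s_3^{-1}=\push(e)$ and $s_3s_2s_3^{-1}=\push(f)$. The element $s_1=\push(m)$ slides the fourth crosscap along $\beta$, so it conjugates $b$ to $b^{-1}$. Hence $(s_1b)^2=\push(m^2)$ in $\M$.

Now $m,e,f$ is a basis of $\pi_1(N_{3,1})$, and $x_1^2x_2^2x_3^2=m^2e^{-1}f^{-1}ef$. By the Dehn--Nielsen--Baer theorem, it is a standard basis for a splitting of $N_{3,1}$ into a M\"obius band with core $\mu$ and a one-holed torus. So $m^2,e,f$ generate $\pi_1(N_{3,1}\setminus\mu)=\pi_1(S\setminus\{p\})$. Thus $\varphi(E)$ contains all pushes of $q$, and Lemma \ref{gen} applies.

\emph{Step 2: the orbits.} An axis of $S$ cuts off a disc, which contains either the upper or the lower half of $\partial S$. Two axes through $p,q$ with the disc on the same side lie in one $\varphi(E)$-orbit. So it suffices to find an axis with the disc on the opposite side from that of $c_0$, and with a lift adjacent to $\wt\mu$ and $\wt\nu$.

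We take $u_2^{-1}c_0$. The curve $u_2\mu$ is the mirror image of $\mu$ in the real diameter, because $u_2(m)=x_1x_2^2x_3x_2^{-1}$ is conjugate to $x_1^2x_2^2x_3^2m^{-1}$. Thus $u_2$ takes $(\mu,\nu,u_2^{-1}c_0)$ to the mirror image of $(\mu,\nu,c_0)$. The reflection exchanges the halves of the boundary and $u_2$ does not, so the two discs are on opposite sides.

Since $u_2\wt\nu=\wt\nu$, it remains to show that $u_2\wt\mu$ is adjacent to $\wt c_0$. By (C1a) and (C5a), $Au_2=u_3^{-1}A$. By (C6), $u_3^{-1}b^{-1}=bU^{-2}A^{-2}u_3$. As $b$ commutes with $A$, we get
\[u_2b^{-1}=A^{-1}u_3^{-1}b^{-1}A=A^{-1}b\,U^{-2}A^{-1}u_2^{-1}.\]
Applying this to $\wt\mu_4$ gives $u_2\wt\mu=A^{-1}b\,\wt\mu_1$. This is adjacent to $\wt c_0$ because $A^{-1}b\in\wt H$.
\end{proof}

\subsection{Curves meeting once}
\begin{proof}[Proof of Proposition \ref{coh}]
By Lemmas \ref{std}--\ref{four}, we may assume that $\mu,\nu$ cross exactly once. Put $W=N\setminus(\mu\cup\nu)$. We have $\omega\ne\mu,\nu$ by regularity, and $\omega\notin\{0,\mu+\nu\}$ because $\omega\cdot\mu=1$. So $W$ is nonorientable.

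We claim that every common neighbour $c$ is crossed exactly once by some curve $\lambda\subset W$. Represent $c$ by an arc meeting each of $\mu,\nu$ once, away from $\mu\cap\nu$. Cap off $\partial N$ with a disc, and close up $c$ across this disc. Then $\mu\cup\nu$ cuts $c$ into two arcs. Consider the graph whose vertices are the regions of the complement of $\mu\cup\nu\cup c$, and whose edges are dual to these two arcs. A one-sided curve in $W$ gives a closed walk of odd length in this graph. Since there are only two edges, one of them is a loop. So one of the arcs has the same region on both sides. This gives $\lambda$, which can be chosen to miss the cap.

The curve $\lambda$ is one-sided and disjoint from $\mu$ and $\nu$. Therefore
\[\tau^c_{\mu\nu}=\tau_{\lambda\nu}\tau_{\mu\lambda}.\]
It remains to show that the right side is the same for all one-sided curves $\lambda\subset W$. Suppose that $\lambda,\lambda'\subset W$ are disjoint or are the petals of a rose. By Lemma \ref{cone}, some axis $c'$ is adjacent to all of $\mu,\nu,\lambda,\lambda'$, so both $\lambda$ and $\lambda'$ give $\tau^{c'}_{\mu\nu}$. This covers curves in different components of $W$. Curves in the same component are joined by a chain of such pairs, by Lemma \ref{Xsc} applied to a compact core of that component.
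\end{proof}

\section{Triangles and the proof of Theorem \ref{mainA}}\label{sec_tri}
For each oriented edge $(x,y)$ of $X$ we define a bijection $T_{xy}\colon F(\bar x)\to F(\bar y)$.
\begin{itemize}
\item If $x$ and $y$ are regular, put $T_{xy}=\tau_{\bar x\bar y}$. This is defined by (X1) and Proposition \ref{coh}.
\item If exactly one of them is characteristic, lift the edge of $\Gamma$ given by (X2).
\item If both are characteristic, put $T_{xy}=T_{zy}T_{xz}$ for a vertex $z$ of $L(\{x,y\})$.
\end{itemize}
In the last case the choice of $z$ does not matter. Indeed, if $z,z'$ are adjacent in $L(\{x,y\})$, then $\bar x$ and $\bar y$ are both common neighbours of the coherent pair $(\bar z,\bar z')$, so $z$ and $z'$ give the same bijection. Moreover $L(\{x,y\})$ is connected by Lemma \ref{link}. The system $T$ is $\G$-equivariant, and $T_{yx}=T_{xy}^{-1}$.

\begin{lemma}\label{tri}
For every triangle $\{x,y,z\}$ of $X$ we have $T_{yz}T_{xy}=T_{xz}$.
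\end{lemma}
\begin{proof}
If all three vertices are regular, compute the three bijections with the common neighbour given by (X1). If only $x$ is characteristic, compute $T_{yz}$ with the common neighbour $\bar x$. If exactly two vertices are characteristic, the equality is the definition. If all three are, compute the three bijections with the same vertex of $L(\{x,y,z\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Call a \emph{section} a choice of $\hat x\in F(\bar x)$ for every vertex $x$ of $X$, such that $T_{xy}\hat x=\hat y$ along all edges. By Lemmas \ref{Xsc} and \ref{tri}, every choice at one vertex extends to a unique section. The group $\G$ permutes the sections.

Consider the section with $\hat x_g=\wt\mu_g$. The loops $x_1,\dots,x_g$ span a simplex, and all the $\mu_j$ are adjacent to $c_0$, so $\hat x_j=\wt\mu_j$ for all $j$. We show that each generator of $\G$ preserves this section. It is enough to check this at one vertex, and we use Lemma \ref{perm}.
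\begin{itemize}
\item The element $u_i$ takes $x_{i+1}$ to $x_i$ and $\wt\mu_{i+1}$ to $\wt\mu_i$.
\item The element $a_i$ fixes $x_j$ and $\wt\mu_j$ for $j\ne i,i+1$. Such a $j$ exists because $g\ge3$.
\item The loop $x'=b(x_4)=x_1x_2x_3x_4^2$ runs through the first three crosscaps and returns around the fourth, so it is adjacent to $x_4$ in $X$. Its class $b\mu_4$ is adjacent to $c_0$. Hence $\hat x'=\wt{b\mu_4}=b\wt\mu_4$.
\end{itemize}
So $\G$ preserves the section. An element of $K$ fixes $x_g$, hence it fixes $\wt\mu_g$ and lies in $\wt P$. By Proposition \ref{stab} it is trivial. Thus $\varphi$ is injective, and we saw in Section \ref{sec_stab} that it is surjective.
\end{proof}

\section{Proof of Theorem \ref{mainB}}\label{sec_closed}
By Theorem \ref{mainA}, we must show that $\M\to\M(N_{g,0})$ is onto, and that its kernel is normally generated by the relators in \eqref{sphere} and (D).

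Cap off $N$ with a disc centred at $o$. Let $\M^+\le\M(N_{g,0},o)$ be the subgroup preserving the local orientation at $o$. The map $\M\to\M^+$ is onto, and its kernel is generated by the boundary twist $(u_1\cdots u_{g-1})^g$ \cite[Theorem 3.6]{St2}. Put
\[\pi=\pi_1(N_{g,0},o)=\lr{x_1,\dots,x_g\mid x_1^2\cdots x_g^2}.\]
The group $\M^+$ acts faithfully on $\pi$ \cite{Ep}, and pushes of $o$ act as inner automorphisms. A push reverses the local orientation exactly when the loop is one-sided. So by the Birman sequence, $\M^+\to\M(N_{g,0})$ is onto, and its kernel consists of the conjugations by words of even length.

These words are generated by the $x_i^2$ and the $x_ix_{i+1}$. Each of the two families lies in a single $\M^+$-orbit, since $u_i(x_{i+1})=x_i$ and $u_{i+1}u_i(x_{i+1}x_{i+2})=x_ix_{i+1}$. The kernel is therefore normally generated by the conjugations by $x_g^2$ and by $t=x_1x_2$. We identify these with the two remaining relators.

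The element $(u_1\cdots u_{g-2})^{g-1}$ fixes $x_g$ and conjugates $x_1,\dots,x_{g-1}$ by $x_1^2\cdots x_{g-1}^2=x_g^{-2}$. So it is conjugation by $x_g^{-2}$.

Put $w=a_2\cdots a_{g-1}u_{g-1}\cdots u_2$. By \eqref{twist} and \eqref{transp}, in $\pi$ we have
\[w(x_1)=x_1,\qquad w(x_2)=x_2^2\cdots x_g^2x_2^{-1}=x_1^{-2}x_2^{-1},\]
and $w(x_j)\in x_2\lr{x_3,\dots,x_g}x_2^{-1}$ for $j\ge3$. Since $a_1(x_1)=x_1t^{-1}$ and $a_1(x_2)=tx_2$, it follows that
\begin{align*}
a_1wa_1(x_1)&=a_1(tx_1)=t\,w(x_1)\,t^{-1},\\
a_1wa_1(t)&=a_1(x_1^{-1}x_2^{-1})=t\,w(t)\,t^{-1},\\
a_1wa_1(x_j)&=a_1(w(x_j))=t\,w(x_j)\,t^{-1}\qquad(j\ge3).
\end{align*}
So the relator $a_1wa_1w^{-1}$ of (D) is conjugation by $t$. This completes the proof.\qed

\end{document}
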